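\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\efx}{\ensuremath{\mathrm{EFX}}}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}

\title[An Asymptotically Sharp Bound on the Rainbow Cycle Number]
{An Asymptotically Sharp Bound on the Rainbow Cycle Number and Approximate EFX}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The rainbow cycle number $R(d)$ governs the number of unallocated goods in
the best known $(1-\varepsilon)$-EFX guarantees for additive valuations.
Its conjectured value is $d$, and the best previous upper bound is $ed$.
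We prove the conjecture asymptotically, with a power saving:
$R(d)=d+O(d^{7/8}(\log d)^{3/8})$.  For each fixed $\delta>0$, we also find
a rainbow cycle in deterministic polynomial time once the number of classes
exceeds $(1+\delta)d+O_\delta(1)$.  This gives a deterministic
polynomial-time algorithm for $(1-\varepsilon)$-EFX with $n$ agents that
leaves at most $(1+\delta)\sqrt{8n/\varepsilon}+O_\delta(1)$ goods
unallocated.  Finally, we show that the rainbow path degree is
$(1+o(1))\ell^2$, disproving the conjecture that it equals
$\lfloor\ell^2/2\rfloor-1$.  The exact equality $R(d)=d$ remains open.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that indivisible goods are to be shared among $n$ agents whose
valuations $v_1,\ldots,v_n$ are nonnegative and additive.  Disjoint bundles
$X_1,\ldots,X_n$ form a partial $\alpha$-\efx{} allocation if
\[
  v_i(X_i)\ge\alpha\,v_i(X_j\setminus\{g\})
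  \qquad\text{for all $i,j$ and all $g\in X_j$}.
\]
It is not known whether one can always take $\alpha=1$ and allocate every
good.  This is possible for three agents \cite{CGM} and, according to a
recent preprint, for four \cite{Four}.  It can fail without additivity
\cite{NoEFX}.  For general $n$, one can have $\alpha=1$ at the price of
leaving fewer than $n$ goods unallocated \cite{CKMS}.

Chaudhury, Garg, Mehlhorn, Mehta, and Misra \cite{CGMMM} showed that the
price becomes sublinear when $\alpha=1-\varepsilon$.  They reduced the
problem to estimating an extremal function $R(d)$, the rainbow cycle number.
The strongest estimate so far is Sivashankar's bound $R(d)<ed$ \cite{Siv}.
With the best choice of $d$, it leaves about $\sqrt{8en/\varepsilon}$ goods
unallocated, and the accompanying algorithm is randomized.  We prove that
$R(d)=(1+o(1))d$ and remove the randomness.  The resulting leading constant
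is the smallest that a bound on $R(d)$ can give in this reduction.

\begin{theorem}\label{thm:efx-main}
Let $\varepsilon\in(0,1/2]$.  Any $n$ agents with additive valuations have a
partial $(1-\varepsilon)$-\efx{} allocation leaving at most
\[
  \sqrt{\frac{8n}{\varepsilon}}
  +O\!\left(\Bigl(\frac n\varepsilon\Bigr)^{7/16}
  \Bigl(\log\frac n\varepsilon\Bigr)^{3/8}\right)
\]
goods unallocated.  For each fixed $\delta>0$, a partial
$(1-\varepsilon)$-\efx{} allocation leaving at most
$(1+\delta)\sqrt{8n/\varepsilon}+O_\delta(1)$ goods can be computed
deterministically in time polynomial in the input size and $1/\varepsilon$.
\end{theorem}

To define $R(d)$, consider a directed graph $G$ whose vertices are
partitioned into nonempty classes $V_1,\ldots,V_k$ such that
\begin{equation}\label{eq:in-neighbor}
  \text{each $v\in V_j$ has an in-neighbor in $V_i$ whenever $i\ne j$.}
\end{equation}
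A directed path or cycle is \emph{rainbow} if its vertices lie in distinct
classes.  Then $R(d)$ is the maximum number of classes in such a graph when
all classes have size at most $d$ and no cycle is rainbow.

The first bounds were $d\le R(d)\le d^4+d$ \cite{CGMMM}.  Berendsohn,
Boyadzhiyska, and Kozma \cite{BBK}, to whom the conjecture $R(d)=d$ is due,
lowered the upper bound to $d^{2+o(1)}$.  Akrami et al.\ \cite{AACGMM} and
Chashm Jahan et al.\ \cite{CSSS} independently reached $O(d\log d)$.
Sivashankar \cite{Siv} then proved $k!\le d^{k-1}$ by showing that different
orderings of the classes lead to different transversals; the factor $e$ comes
from the factorial.  Table~\ref{tab:progress} lists these results.

\begin{table}[t]
  \centering\small
  \begin{tabular}{@{}p{0.52\textwidth}p{0.34\textwidth}@{}}
    \toprule
    Bound on $R(d)$ & Unallocated goods \\
    \midrule
    $d^4+d$ \cite{CGMMM} & $O((n/\varepsilon)^{4/5})$ \\
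    $d^{2+o(1)}$ \cite{BBK} & $(n/\varepsilon)^{2/3+o(1)}$ \\
    $O(d\log d)$ \cite{AACGMM,CSSS} & $O_\varepsilon(\sqrt{n\log n})$ \\
    $ed$ \cite{Siv} & $(1+o(1))\sqrt{8en/\varepsilon}$ \\
    $\boldsymbol{d+O(d^{7/8}(\log d)^{3/8})}$ (this paper)
      & $\boldsymbol{(1+o(1))\sqrt{8n/\varepsilon}}$ \\
    \bottomrule
  \end{tabular}
  \medskip
  \caption{Upper bounds on $R(d)$ and the guarantees they imply.}
  \label{tab:progress}
\end{table}

\subsection{Our Contributions}

\begin{itemize}
\item We prove
\[
  R(d)=d+O\bigl(d^{7/8}(\log d)^{3/8}\bigr)
\]
(Theorem~\ref{thm:main}).  The proof repeatedly gives up some number $s$ of
classes in order to shrink a typical remaining class by almost $s$ vertices.

\item By a second argument, we show that a $k$-partite graph satisfying
\eqref{eq:in-neighbor} with no rainbow cycle has at least $(1-o(1))k^2$
vertices, however unequal its classes are (Theorem~\ref{thm:volume}).

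\item We find a rainbow cycle in deterministic polynomial time when
$k>(1+\delta)d+O_\delta(1)$ (Lemma~\ref{lem:recovery}).  A deterministic
algorithm for $k>ed$ was left open in \cite{Siv}.

\item We prove $H(\ell)=(1+o(1))\ell^2$ for the rainbow path degree
(Theorem~\ref{thm:path-degree}).  The previous lower bound was
$(1/e-o(1))\ell^2$ \cite{Siv}, and the value conjectured in \cite{CSSS} was
$\lfloor\ell^2/2\rfloor-1$.

\item For the permutation version of the problem, our bound improves $2d-4$
\cite{CSSS} to $(1+o(1))d$.
\end{itemize}

\section{From Rainbow Cycles to Approximate EFX}

Our only tool from fair division is the reduction of
\cite[Section~4]{CGMMM}; see also \cite[Proposition~2]{Siv}.

\begin{proposition}\label{prop:transfer}
Let $d$ and $T\ge R(d)$ be positive integers, and let
$\varepsilon\in(0,1/2]$.  There is a deterministic procedure that, given $n$
agents with additive valuations, returns a partial
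$(1-\varepsilon)$-\efx{} allocation with at most
\[
  \frac{2n}{\varepsilon d}+T
\]
unallocated goods.  It takes time polynomial in the input size and
$1/\varepsilon$, apart from polynomially many requests for a rainbow cycle.
Each request concerns a graph that satisfies \eqref{eq:in-neighbor} and has
more than $T$ classes, all of size at most $d$.
\end{proposition}

Granting the results of Sections~\ref{sec:upper} and~\ref{sec:volume}, it
remains only to choose $d$ and $T$.

\begin{proof}[Proof of Theorem~\ref{thm:efx-main}]
Take $d=\lceil\sqrt{2n/\varepsilon}\rceil$, so that
$2n/(\varepsilon d)\le\sqrt{2n/\varepsilon}$.  The first assertion follows
from Proposition~\ref{prop:transfer} with $T=R(d)$ and
Theorem~\ref{thm:main}.  For the second, take
$T=\lceil(1+\delta)d\rceil+k_0$, with $k_0$ as in Lemma~\ref{lem:recovery},
and use that lemma to answer the requests.
\end{proof}

\section{The Contraction Lemma}\label{sec:contraction}

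We work in a setting that allows classes to overlap.  A \emph{system}
consists of a finite nonempty set $Q$ of \emph{states}, a finite set $A$ of
\emph{letters}, and a map $x\mapsto xa$ from $Q$ to $Q$ for each $a\in A$.
Let $I_a=\{xa:x\in Q\}$ be the image of $a$.  Words act on states from left
to right.  A word is \emph{rainbow} if no letter occurs in it twice; this
includes the empty word.  A \emph{circuit} is a pair $(x,u)$ in which $u$ is
a nonempty rainbow word and $xu=x$.  Its length is that of $u$.  A system
without circuits is \emph{free}.

Let $G$ satisfy \eqref{eq:in-neighbor}, with $k\ge2$.  A vertex that is alone
in its class lies on a rainbow $2$-cycle, so assume that all classes have at
least two vertices.  The \emph{system of $G$} has $Q=V(G)$ and $A=[k]$.  For
$x\notin V_a$, let $xa$ be an in-neighbor of $x$ in $V_a$.  For $x\in V_a$,
let $xa$ be any other vertex of $V_a$.  Thus $I_a\subseteq V_a$.  A circuit
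$(x,a_1\cdots a_\ell)$ must have $\ell\ge2$, and its states
$xa_1\cdots a_i\in V_{a_i}$, read backwards, form a rainbow cycle.  In
particular, the system is free if $G$ has no rainbow cycle.

For $z\in Q$ and $S\subseteq A$, put
\[
  B(z,S)=\{x\in Q: xu=z\text{ for some rainbow word $u$ over $S$}\}.
\]
Note that $z\in B(z,S)$.  The \emph{contraction at $(z,S)$} is the system
with states $Q$, letters $A\setminus S$, and maps
\[
  x\circ a=
  \begin{cases}
    z&\text{if }xa\in B(z,S),\\
    xa&\text{otherwise}.
  \end{cases}
\]
This is a rainbow version of the reduction used by Chv\'atal and Szemer\'edi
\cite{CS} to find short directed cycles.

\begin{lemma}[Contraction]\label{lem:contraction}
The images $I'_a$ in the contraction at $(z,S)$ satisfy
\[
  |I'_a|\le|I_a|-|I_a\cap B(z,S)|+1.
\]
Every circuit of the contraction yields a circuit of the original system.
\end{lemma}

\begin{proof}
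The inequality holds because $I'_a\subseteq(I_a\setminus B(z,S))\cup\{z\}$.
A circuit of the contraction that avoids $z$ is already a circuit of the
original system.  If a circuit visits $z$, follow it from $z$ until it first
returns there.  This gives a nonempty rainbow word $u$ over $A\setminus S$
with $zu\in B(z,S)$ in the original system.  Choose a rainbow word $w$ over
$S$ with $zuw=z$.  Then $(z,uw)$ is a circuit.
\end{proof}

\section{The Upper Bound}\label{sec:upper}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $d\ge2$,
\[
  R(d)\le d+C\,d^{7/8}(\log d)^{3/8}.
\]
\end{theorem}

We look for a pair $(z,S)$ such that $B(z,S)$ contains nearly $|S|$ states
from a typical image.  The state $z$ will be the end of a random walk
$x_0,x_1,\ldots$, and $S$ will consist of the letters of the walk together
with a much smaller random reservoir.  For a letter $j$, the states
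$x_0j,x_1j,\ldots$ all lie in $I_j$.  Lemma~\ref{lem:steering} steers the walk
so that these states seldom repeat within a short time.
Lemma~\ref{lem:rejoining} shows that most of them can rejoin the walk with
the help of the reservoir.  A state that rejoins belongs to $B(z,S)$, and it
cannot repeat afterwards without creating a circuit.

For the next three lemmas, fix a free system and integers $q\ge3$ and
$\Lambda\ge\ln(2|Q|)$.  Set
\begin{equation}\label{eq:parameters}
  \rho=q^2\Lambda,\qquad D=q^3,\qquad t=q\rho D,\qquad
  m=100\rho^2D=100q^7\Lambda^2.
\end{equation}
Observe that $t/m\le1/(100q)$.  Let $\mu$ be a probability distribution on
$A$ with
\begin{equation}\label{eq:spread}
  0<\mu(a)\le1/m\qquad\text{for all }a\in A.
\end{equation}

Let $U\subseteq A$ have $\mu(U)\ge1/2$, and let $\nu$ be $\mu$ conditioned on
$U$.  A \emph{rule on $U$} is a family of functions
$\varphi_{i,x}\colon U\to[1/q,q]$, for $i\in[\rho]$ and $x\in Q$, such that
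$\sum_{a\in U}\nu(a)\varphi_{i,x}(a)=1$.  From any initial state $x_0$, a
rule generates a walk: at step $i$, draw $a_i=a$ with probability
$\nu(a)\varphi_{i,x_{i-1}}(a)$ and put $x_i=x_{i-1}a_i$.  Each of these
probabilities is at most $2q/m$.  A letter $j\in U$ \emph{recurs at step $i$}
if $x_{i-1}j=x_hj$ for some $h$ with $i\le h\le\rho$.

We use the theorem of Chv\'atal and Szemer\'edi \cite{CS} that a digraph with
$N$ vertices and minimum outdegree $s\ge1$ has a directed cycle of length at
most $2N/(s+1)$.

\begin{lemma}[Steering]\label{lem:steering}
There is a rule on $U$ such that, for every initial state and every
$i\in[\rho]$,
\[
  \E\,\nu(\{j:j\text{ recurs at step }i\})\le4/q.
\]
\end{lemma}

\begin{proof}
We define the rule by downward induction on $i$.  Fix $i$ and $x$.  For
$a\in U$, let $w_a$ be the random word drawn in steps $i+1,\ldots,\rho$ when
$x_i=xa$.  Let $p(a,j)$ be the probability that $xauj=xj$ for some prefix $u$
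of $w_a$, possibly empty.  Call $a$ \emph{fast} if
$\sum_j\nu(j)p(a,j)\le3/q$, and \emph{slow} otherwise.  We claim that the set
$F$ of fast letters has $\nu(F)\ge1/q$.

Suppose not.  Form a digraph on the slow letters, with loops allowed, by
including the edge $a\to j$ when $p(a,j)\ge1/q$.  Every slow letter $a$
satisfies
\[
  \frac3q<\sum_j\nu(j)p(a,j)\le\nu(F)+\frac1q+\nu(N^+(a)),
\]
so $\nu(N^+(a))>1/q$.  It follows that there is a cycle $b_1,\ldots,b_\ell$
with $1\le\ell\le2q$.  Indeed, if there is no loop, replace each $a$ by
$\lceil K\nu(a)\rceil$ copies, apply the Chv\'atal--Szemer\'edi bound for
large $K$, and extract a cycle from the projected closed walk.

We now choose rainbow words $u_1,\ldots,u_\ell$ in turn, each of length less
than $\rho$, so that
\[
  xb_su_sb_{s+1}=xb_{s+1}\qquad(b_{\ell+1}=b_1)
\]
and $u_s$ avoids both $b_1,\ldots,b_\ell$ and the letters of
$u_1,\ldots,u_{s-1}$.  At most $2q\rho$ letters are forbidden.  The
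probability that $w_{b_s}$ repeats a letter or uses a forbidden one is
therefore at most
\[
  \rho\,(2q\rho+\rho)\,\frac{2q}{m}\le\frac{6q^2\rho^2}{m}
  <\frac1q\le p(b_s,b_{s+1}).
\]
Hence some outcome of $w_{b_s}$ has a suitable prefix $u_s$.  But now the
rainbow word $u_1b_2u_2\cdots b_\ell u_\ell b_1$ fixes the state $xb_1$.
This contradicts freeness and proves the claim.

Define
\[
  \varphi_{i,x}(a)=\frac1q+\Bigl(1-\frac1q\Bigr)\frac{\one[a\in F]}{\nu(F)}.
\]
By the claim, its values lie in $[1/q,q]$.  Given $x_{i-1}=x$, the letter
$a_i$ is slow with probability at most $1/q$.  The expected measure of the
recurring letters is thus at most $1/q+3/q$.
\end{proof}

Next we introduce the reservoir.  Independently of the walk and of the other
letters, give each $a\in U$ at most one label from $[\rho]$, where each label
has probability $D\mu(a)$.  This is possible since $\rho D<m$.  Let $Z_i$ be
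the set of letters with label $i$, and put $W_i=Z_i\cup\{a_i\}$.  Let $\cE$ be
the event that $a_1,\ldots,a_\rho$ are distinct and unlabeled.  On $\cE$, the
sets $W_i$ are pairwise disjoint.  A union bound gives
\begin{equation}\label{eq:success}
  1-\Pr(\cE)\le\binom\rho2\frac{2q}{m}+\frac{\rho^2D}{m}\le\frac1{50}.
\end{equation}
Say that $j\in U$ \emph{rejoins at step $i$} if
\[
  x_{i-1}\,j\,b_{i+1}\cdots b_\rho=x_\rho
  \qquad\text{for some letters }b_h\in W_h\setminus\{j\}\quad(i<h\le\rho).
\]
Otherwise $j$ is \emph{lost at step $i$}.

The following proof adapts the satisfiability coding lemma of Paturi,
Pudl\'ak, and Zane \cite{PPZ}: if many letters were lost, the final state
would reveal too much about the walk.  The device of merging a chosen set
into a random one is familiar from work on sunflowers \cite{ALWZ}.

\begin{lemma}[Rejoining]\label{lem:rejoining}
For every rule on $U$ and every initial state,
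\[
  \sum_{i=1}^\rho
  \E\bigl[\one_{\cE}\,\nu(\{j:j\text{ is lost at step }i\})\bigr]
  \le\frac{3\rho}{q}.
\]
\end{lemma}

\begin{proof}
Write $\varphi_i=\varphi_{i,x_{i-1}}$ and $D'=D\mu(U)\ge D/2$.  A letter $a$
receives any given label with probability $D'\nu(a)$.  On $\cE$, let $g_i$ be
the sum of $\varphi_i(a)$ over the letters $a\in W_i$ that rejoin at step $i$.
The letter $a_i$ is one of these, so $g_i>0$.  We first show that
\begin{equation}\label{eq:coding}
  \E\Bigl[\one_{\cE}\prod_{i=1}^\rho\frac{D'}{g_i}\Bigr]\le|Q|.
\end{equation}

For a sequence $W=(W_1,\ldots,W_\rho)$ of disjoint subsets of $U$, let
$\pi(W)$ be the probability that $(Z_1,\ldots,Z_\rho)=W$.  An outcome in $\cE$
is determined by $W$ and the word $a_1\cdots a_\rho$.  Giving the unlabeled
letter $a_i$ the label $i$ multiplies the probability of a labeling by at
least $D'\nu(a_i)$.  The outcome therefore has probability at most
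\[
  \frac{\pi(W)}{\prod_iD'\nu(a_i)}\prod_i\nu(a_i)\varphi_i(a_i)
  =\pi(W)\prod_i\frac{\varphi_i(a_i)}{D'}.
\]
So the left side of \eqref{eq:coding} is at most
\[
  \sum_W\pi(W)\sum_{z\in Q}\;
  \sum_{\substack{a_1\in W_1,\ldots,a_\rho\in W_\rho\\x_0a_1\cdots a_\rho=z}}
  \;\prod_i\frac{\varphi_i(a_i)}{g_i}.
\]
The innermost sum is either empty or equal to $1$.  To see this, fix $W$ and
$z$, and at step $i$ choose among the letters of $W_i$ after which $z$ is
still reachable through $W_{i+1},\ldots,W_\rho$, with probability
proportional to $\varphi_i$.  The summands are exactly the probabilities of
the outcomes of this process.  This proves \eqref{eq:coding}.

Apply Jensen's inequality conditionally on $\cE$, and use $1-y\le\ln(1/y)$.
Since $\Pr(\cE)\ge1/2$, we obtain
\begin{equation}\label{eq:jensen}
  \sum_{i=1}^\rho\E\bigl[\one_{\cE}(1-g_i/D')\bigr]
  \le\Pr(\cE)\ln\frac{|Q|}{\Pr(\cE)}\le\Lambda.
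\end{equation}

The letter $a_i$ contributes at most $q$ to $g_i$, and all other
contributions come from $Z_i$.  Condition on the walk and fix $j\in U$.  If
$j$ was drawn by the walk, then $j\notin Z_i$ on $\cE$.  If not, then neither
$\cE$ nor the event that $j$ rejoins depends on the label of $j$.  Thus
\[
  \E[\one_{\cE}\,g_i]\le q+D'\,\E\Bigl[\one_{\cE}
  \sum_{j\text{ rejoins at step }i}\nu(j)\varphi_i(j)\Bigr].
\]
Together with \eqref{eq:jensen} and $\sum_j\nu(j)\varphi_i(j)=1$, this gives
\[
  \sum_{i=1}^\rho\E\Bigl[\one_{\cE}
  \sum_{j\text{ lost at step }i}\nu(j)\varphi_i(j)\Bigr]
  \le\Lambda+\frac{\rho q}{D'}\le\frac{3\rho}{q^2}.
\]
The lemma follows because $\varphi_i\ge1/q$.
\end{proof}

The reservoir has more letters than a single walk.  We make its cost
negligible by sharing it among many consecutive walks.

\begin{lemma}[Efficient contraction]\label{lem:efficient}
There are $z\in Q$ and $S\subseteq A$ with $t/2\le|S|\le2t$ such that the
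numbers
\[
  \Delta_j=\max\{0,\,|S|+1-|I_j\cap B(z,S)|\}
\]
satisfy $\sum_{j\notin S}\mu(j)\Delta_j\le56|S|/q$.
\end{lemma}

\begin{proof}
Label all letters of $A$ at random as above, and let $Z$ be the set of
labeled letters.  Then $\E|Z|=\rho D=t/q$.  Start at any state and perform
$t/\rho$ rounds.  In each round, let $U$ consist of the letters not drawn in
earlier rounds, so that $\mu(A\setminus U)\le t/m\le1/q$.  Generate a walk
from the current state by the rule on $U$ from Lemma~\ref{lem:steering}, and
inspect the labels of the letters drawn.  If $\cE$ holds, call the round
\emph{successful} and move to the end of the walk.  Otherwise keep the
current state.

Earlier rounds inspect no label in $U$.  Conditionally on those rounds, the
labels in $U$ thus have their original joint distribution, and
\eqref{eq:success} and Lemma~\ref{lem:rejoining} apply.

Let $z$ be the final state, and let $\tau$ be the number of steps in
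successful rounds.  Let $S$ consist of $Z$ and the letters drawn in those
steps, so that $|S|=|Z|+\tau$.  A step of a successful round is \emph{spoiled
for $j$} if $j$ lies outside that round's set $U$, recurs at that step, or is
lost at that step.  Let $\beta_j$ be the number of steps spoiled for $j$.
Since $\mu\le\nu$ on $U$, Lemmas~\ref{lem:steering} and~\ref{lem:rejoining}
give
\[
  \E\sum_{j\in A}\mu(j)\beta_j\le\frac{(1+4+3)t}{q}.
\]
Also $\E(t-\tau)\le t/50$.  By Markov's inequality and
$\frac13+\frac13+\frac1{25}<1$, some outcome satisfies
\[
  |Z|\le\frac{3t}{q},\qquad
  \sum_j\mu(j)\beta_j\le\frac{24t}{q},\qquad
  \tau\ge\frac t2.
\]
Fix such an outcome.  It has $t/2\le|S|\le2t$.

Let $j\notin S$.  To each step $i$ of a successful round that is not spoiled
for $j$, assign the state $y=x_{i-1}j\in I_j$.  Take the word
$b_{i+1}\cdots b_\rho$ by which $j$ rejoins, and append the words of all later
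successful rounds.  The resulting word $w$ over $S$ is rainbow: the sets $W_h$
are disjoint, and later successful rounds use only unlabeled letters that
have not been drawn before.  As $yw=z$, we have $y\in B(z,S)$.

The assigned states are distinct.  A later step of the same round cannot be
assigned $y$, because $j$ does not recur at step $i$.  If a step of a later
round were assigned $y$, then $y=yuj$ for some prefix $u$ of $w$.  Since
$j\notin S$, this would be a circuit.  Consequently
$|I_j\cap B(z,S)|\ge\tau-\beta_j$, and so $\Delta_j\le|Z|+1+\beta_j$.  We
conclude that
\[
  \sum_{j\notin S}\mu(j)\Delta_j\le\frac{3t}{q}+1+\frac{24t}{q}
  \le\frac{28t}{q}\le\frac{56|S|}{q}.\qedhere
\]
\end{proof}

Lemma~\ref{lem:efficient} shrinks the images only on average.  We control the
largest ones by the standard method of exponential weights.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $Q$ and the parameters in \eqref{eq:parameters}.  For a free system on $Q$
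with $k\ge1$ letters, put
\[
  \Psi=m\ln\sum_{a\in A}e^{|I_a|/m}.
\]
We prove by induction on $k$ that
\begin{equation}\label{eq:potential}
  \Psi\ge\Bigl(1-\frac{112}{q}\Bigr)(k-1).
\end{equation}
This is clear for $k=1$.  For $k\ge2$, let $\mu$ be the distribution with
$\mu(a)$ proportional to $e^{|I_a|/m}$.

If some letter has $\mu(a)>1/m$, delete it.  The new system is free and has
potential
\[
  \Psi'=\Psi+m\ln(1-\mu(a))\le\Psi-1,
\]
so \eqref{eq:potential} follows by induction.

Otherwise \eqref{eq:spread} holds, and $k\ge m\ge2t+1$.  Contract at the pair
$(z,S)$ from Lemma~\ref{lem:efficient}.  By Lemma~\ref{lem:contraction}, we
obtain a free system with $k-|S|\ge1$ letters and
$|I'_j|\le|I_j|-|S|+\Delta_j$.  We have $0\le\Delta_j\le2t+1\le m$, and
$e^y\le1+2y$ on $[0,1]$.  The new potential therefore satisfies
\[
  \begin{aligned}
  \Psi'&\le\Psi-|S|+m\ln\sum_{j\notin S}\mu(j)e^{\Delta_j/m}\\
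  &\le\Psi-|S|+2\sum_{j\notin S}\mu(j)\Delta_j
  \le\Psi-\Bigl(1-\frac{112}{q}\Bigr)|S|.
  \end{aligned}
\]
This completes the induction.

Now let $d$ be large, let $k=R(d)\ge d$, and take the system of a graph
attaining $R(d)$.  Since $|Q|\le k^2$, we may choose
\[
  \Lambda=\lceil\ln(2k^2)\rceil
  \qquad\text{and}\qquad
  q=\lfloor(k/\Lambda^3)^{1/8}\rfloor.
\]
Every image has size at most $d$, so $\Psi\le d+m\ln k$.  By
\eqref{eq:potential},
\[
  k-d\le1+\frac{112k}{q}+100q^7\Lambda^3
  =O\bigl(k^{7/8}(\log k)^{3/8}\bigr).
\]
In particular $k\le2d$ for large $d$, and the stated bound follows.  The
remaining values of $d$ are covered by enlarging $C$.
\end{proof}

\section{The Volume Inequality}\label{sec:volume}

We next bound the average size of an image.  The error term is no longer
explicit, but each contraction uses a bounded number of letters and can be
found by exhaustive search.

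\begin{theorem}\label{thm:volume}
For every $\delta\in(0,1)$ there is an integer $k_0$ such that every free
system with $k$ letters satisfies
\begin{equation}\label{eq:volume}
  \sum_{a\in A}|I_a|\ge(1-\delta)\,k\,(k-k_0).
\end{equation}
In particular, a $k$-partite graph satisfying \eqref{eq:in-neighbor} with no
rainbow cycle has at least $(1-o(1))k^2$ vertices.
\end{theorem}

We need two classical results.  Let $L(r)$ be the length of a shortest word
over $r$ symbols that contains all $r!$ permutations as subsequences.
Kleitman and Kwiatkowski \cite{KK} proved that
$L(r)\ge r^2-O_\eta(r^{7/4+\eta})$ for every $\eta>0$.  A theorem of Erd\H os
\cite{Erdos} states that, for fixed $r$, $s$, and $\theta>0$ and all large
$k$, every subset of $[k]^r$ of size at least $\theta k^r$ contains a product
$A_1\times\cdots\times A_r$ with all $|A_i|=s$.

For a state $x$ and a set $S$ of letters, put
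\[
  C(x,S)=\{(a,xua): a\in S\text{ and $ua$ is a rainbow word over $S$}\}.
\]
If $(a,z)\in C(x,S)$, then $z\in I_a$ and $x\in B(z,S)$.  The next lemma turns
a cycle with repeated letters into a circuit by finding many letters that
behave alike.  A Ramsey argument in this spirit was used in \cite{CGMMM} to
show that $R(d)$ is finite.

\begin{lemma}\label{lem:local}
Fix $r\ge2$ and $\gamma>0$, and put $\ell_0=r\cdot r!$.  Suppose that a system
has $k$ letters, with $k$ sufficiently large in terms of $r$ and $\gamma$, and
has no circuit of length at most $\ell_0$.  Then, for every state $x$, all but
at most $\gamma\binom kr$ of the $r$-sets $S\subseteq A$ satisfy
$|C(x,S)|\ge L(r)$.
\end{lemma}

\begin{proof}
Make $C(x,S)$ a digraph by including the edge $(b,xu)\to(a,xua)$ whenever $ua$
is a rainbow word over $S$ and $u$ ends in $b$.  Each permutation of $S$
traces a path in this digraph.  If the digraph is acyclic, list its vertices
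in topological order.  Their first coordinates then form a word containing
every permutation of $S$, so $|C(x,S)|\ge L(r)$.

Suppose that the digraph has a cycle for more than $\gamma\binom kr$ sets $S$.
Order each such set as a tuple $c=(c_1,\ldots,c_r)$.  For a word $u$ over
$[r]$, let $u(c)$ be obtained by substituting $c_i$ for each $i$.  A cycle has
length $\ell\le|C(x,S)|\le\ell_0$, and its edges give rainbow words
$u_1i_1,\ldots,u_\ell i_\ell$ over $[r]$ such that
\begin{equation}\label{eq:pattern}
  x\,u_s(c)\,c_{i_s}=x\,u_{s+1}(c)\qquad(s\in\mathbb Z/\ell\mathbb Z).
\end{equation}
The number of possible lists of words is bounded in terms of $r$, so one list
works for $\Omega_{r,\gamma}(k^r)$ tuples.  By the theorem of Erd\H os,
\eqref{eq:pattern} holds for this list throughout a product
$A_1\times\cdots\times A_r$ with all $|A_i|=\ell_0$.

Choose distinct letters $b_1,\ldots,b_\ell$ with $b_s\in A_{i_s}$.  For each
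$s$, define a tuple $c^s$ in the product as follows.  Its $i$th coordinate is
$b_h$, where $h$ is the first index in the cyclic sequence $s,s-1,s-2,\ldots$
with $i_h=i$.  If there is no such index, use a fixed element of $A_i$.  The
tuples $c^{s-1}$ and $c^s$ agree outside coordinate $i_s$, and $i_s$ does not
occur in $u_s$.  We may therefore put
\[
  y_s=x\,u_s(c^{s-1})=x\,u_s(c^s).
\]
Applying \eqref{eq:pattern} to $c^s$ gives $y_sb_s=y_{s+1}$.  Hence
$(y_1,b_1\cdots b_\ell)$ is a circuit of length at most $\ell_0$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
Put $\gamma=\delta/4$.  By the Kleitman--Kwiatkowski bound, we can fix $r\ge2$
with
\[
  (1-2\gamma)\frac{L(r)}{r}-1\ge(1-\delta)r.
\]
Choose $k_0\ge r/\gamma$ so that Lemma~\ref{lem:local} applies to all $k>k_0$.
For a system with $k\ge1$ letters, write $N=\sum_a|I_a|$, and call the system
\emph{deficient} if $N/k<(1-\delta)(k-k_0)$.  This forces $k>k_0>r$.  We show
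that a deficient system with no circuit of length at most $\ell_0$ has a
deficient contraction with $k-r$ letters.  Such contractions cannot continue
forever, so Lemma~\ref{lem:contraction} then shows that every deficient system
has a circuit.

Choose $(S,a,z)$ uniformly among the triples with $|S|=r$, $a\in S$, and
$z\in I_a$.  There are $(rN/k)\binom kr$ of them.  Fix $j\in A$ and $x\in I_j$.
By Lemma~\ref{lem:local} and $r/k\le\gamma$, at least $(1-2\gamma)\binom kr$
sets $S$ avoid $j$ and have $|C(x,S)|\ge L(r)$.  Hence
\[
  \Pr\bigl(j\notin S\text{ and }x\in B(z,S)\bigr)
  \ge\frac{(1-2\gamma)L(r)k}{rN}.
\]
Summing over the $N$ pairs $(j,x)$ gives
\[
  \E\sum_{j\notin S}|I_j\cap B(z,S)|\ge(1-2\gamma)\frac{L(r)}{r}\,k.
\]
Moreover, $S$ is chosen with probability proportional to
$\sum_{j\in S}|I_j|$.  By the Cauchy--Schwarz inequality, the expectation of
this sum is at least its uniform average $rN/k$.  By
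Lemma~\ref{lem:contraction}, some contraction therefore has total image size
\[
  N'\le N-\frac{rN}{k}-(1-2\gamma)\frac{L(r)}{r}\,k+(k-r).
\]
Dividing by $k-r$ gives $N'/(k-r)\le N/k-(1-\delta)r$, so this contraction is
deficient.
\end{proof}

\begin{lemma}[Deterministic recovery]\label{lem:recovery}
For every fixed $\delta>0$, there are an integer $k_0$ and a deterministic
polynomial-time algorithm that finds a rainbow cycle in any graph satisfying
\eqref{eq:in-neighbor} with $k>(1+\delta)d+k_0$ classes of size at most $d$.
\end{lemma}

\begin{proof}
Take $r$, $\ell_0$, and $k_0$ from the preceding proof, applied with
$\delta/(1+\delta)$ in place of $\delta$.  If some class is a singleton,
return a $2$-cycle.  Otherwise form the system of the graph, which is
deficient.  Search all words of length at most $\ell_0$, from all states, for
a circuit.  If there is none, examine all pairs $(z,S)$ with $|S|=r$, pass to
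a deficient contraction, and repeat.  A circuit is found after at most $k/r$
contractions.  Lift it through them in reverse order as in
Lemma~\ref{lem:contraction}, and convert it to a rainbow cycle.  Since $r$ and
$\ell_0$ are constants, each search and each lift takes polynomial time.
\end{proof}

The exponent in the running time depends on $\delta$, and we have not tried to
optimize it.

\section{The Rainbow Path Degree}

For a vertex $v$, let $f_G(v)$ count the other vertices that have a rainbow
path to $v$.  Following \cite{CSSS}, the rainbow path degree $H(\ell)$ is the
least value of $f_G(v)$ in an $\ell$-partite graph that satisfies
\eqref{eq:in-neighbor} and has no rainbow cycle.  Computations for small
$\ell$ led to the conjecture $H(\ell)=\lfloor\ell^2/2\rfloor-1$ in that paper.
The conjecture fails for all large $\ell$.

\begin{theorem}\label{thm:path-degree}
As $\ell\to\infty$, we have $H(\ell)=(1+o(1))\ell^2$.
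\end{theorem}

\begin{proof}
The bound $R(\ell)\ge\ell$ gives $H(\ell)\le\ell^2$.  For the lower bound, let
$G$ be as in the definition, with $v\in V_\ell$.  In the system of $G$, let
\[
  Q'=\{vu:u\text{ is a rainbow word over }[\ell-1]\}.
\]
Every vertex of $Q'\setminus\{v\}$ has a rainbow path to $v$.  Define a new
system with states $Q'$ and letters $[\ell-1]$ by
\[
  x\circ a=
  \begin{cases}
    xa&\text{if $x=vu$ for a rainbow word $u$ over
        $[\ell-1]\setminus\{a\}$},\\
    v&\text{otherwise}.
  \end{cases}
\]
A circuit avoiding $v$ uses only the first case.  So does a circuit through
$v$, as one sees by reading it from $v$.  Either would be a circuit in the
system of $G$, so the new system is free.  The image of $a$ lies in
$(Q'\cap V_a)\cup\{v\}$.  Theorem~\ref{thm:volume} now gives
\[
  f_G(v)+(\ell-1)\ge(1-o(1))(\ell-1)^2.\qedhere
\]
\end{proof}

\section{Tightness}

The example showing $R(d)\ge d$ in \cite{CGMMM} has $d$ classes of size $d$.
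The leading constants in Theorems~\ref{thm:main} and~\ref{thm:volume} are
therefore optimal.  Since
\[
  \frac{2n}{\varepsilon d}+R(d)\ge\frac{2n}{\varepsilon d}+d
  \ge\sqrt{\frac{8n}{\varepsilon}},
\]
no further estimate on $R(d)$ can improve the leading term of
Theorem~\ref{thm:efx-main} through Proposition~\ref{prop:transfer}.

We have not proved the exact conjecture $R(d)=d$, and we do not expect the
exponent $7/8$ to be optimal.  The conjecture cannot follow from a lower bound
on the total number of vertices alone, as the next example shows.

Take a word of length $L(k)$ that contains every permutation of $[k]$.  Use
the states $0,1,\ldots,L(k)$, and let $xa$ be the first position after $x$ that
holds $a$, or $0$ if there is none.  Any circuit must visit $0$, but a nonempty
rainbow word read from $0$ never returns there.  So the system is free, and
$\sum_a|I_a|\le L(k)+k$.  The graph with classes $\{a\}\times I_a$ and edges
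\[
  (a,xa)\longrightarrow(b,x)\qquad(a\ne b,\ x\in I_b)
\]
satisfies \eqref{eq:in-neighbor} and has no rainbow cycle.  Radomirovi\'c
\cite{Rad} showed that $L(k)\le k^2-7k/3+O(1)$.  For large $k$, the average
class in this graph thus has fewer than $k-1$ vertices, whereas the conjecture
asserts that the largest class has at least $k$.

\section{Other EFX Applications}

The two further applications recorded in \cite{Siv} improve in the same way.

\begin{itemize}
\item \textbf{Few valuation types.}
If only $p$ different valuations occur, the existence bound becomes
$2p/(\varepsilon d)+R(d)$ \cite{PMN}.  By Theorem~\ref{thm:main}, it suffices
to leave $(1+o(1))\sqrt{8p/\varepsilon}$ goods unallocated as
$p/\varepsilon\to\infty$.

\item \textbf{Nash welfare.}
Some partial $(1-\varepsilon)$-\efx{} allocation attains at least a
$1/(2-\varepsilon)$ fraction of the maximum Nash welfare \cite{FMP}.  The
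procedure of \cite{CGMMM} can start from this allocation and makes no agent
worse off.  The existence statement of Theorem~\ref{thm:efx-main} therefore
holds together with this welfare guarantee.
\end{itemize}

\section{Application to Zero-Sum Cycles}

Let $R_p(d)$ be the variant of $R(d)$ in which the edges from any class to any
other form a perfect matching.  The best previous bound was $R_p(d)\le2d-4$
for $d\ge4$ \cite{CSSS}.  The example of \cite{CGMMM} has this form, so
$d\le R_p(d)\le R(d)$, and Theorem~\ref{thm:main} gives
\[
  R_p(d)=d+O\bigl(d^{7/8}(\log d)^{3/8}\bigr).
\]

For a finite group $\Gamma$, let $n(\Gamma)$ be the smallest order of a
complete digraph in which every $\Gamma$-labeling of the arcs has a directed
cycle with identity product.  As observed in \cite{BBK},
$n(\Gamma)\le R_p(|\Gamma|)+1$.  Hence $n(\Gamma)\le(1+o(1))|\Gamma|$.
Campbell, Gollin, Hendrey, and Steiner \cite{CGHS} proved the stronger bound
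$|\Gamma|+1$ for groups of odd order and announced it for all finite groups.
Our result shows that the asymptotic form of their bound needs no group
structure.

\end{document}
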